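\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Seq}{\mathrm{Seq}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Galois corings without flatness]{Galois corings without flatness.\\
{\em Structure theorem, finite criteria, and the length of descent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

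\begin{abstract}
For an arbitrary $A$-coring $\cC$ with a grouplike and coinvariants $B$, we
determine when $-\otimes_BA$ is an equivalence between $B$-modules and
$\cC$-comodules. This happens exactly when $\cC$ is Galois, $B\subseteq A$ is
left pure, and a canonical descending chain of submodules of
$\Hom_{\mathbb Z}(A,\mathbb Q/\mathbb Z)\otimes_BA$ reaches zero. The last
condition can also be expressed by matrix equations. This characterises
effective descent for extensions of noncommutative rings, and the chain
criterion holds for arbitrary Galois comodules. If $A$ is finitely presented
over $B$, finitely many steps suffice, and for finite-dimensional algebras the
condition reduces to the splitting of one map. In general every ordinal occurs
as the length of the chain, and effective descent for countable rings is a
complete coanalytic property. Hence no finitary condition such as purity or
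flatness can characterise it.
\end{abstract}
\maketitle

\section{Introduction}
Let $\cC$ be an $A$-coring in the sense of Sweedler \cite{Swe}, let $g\in\cC$ be
a grouplike, and let $B$ be the centraliser of $g$ in $A$. Brzezi\'nski's
structure theorem \cite[Theorem~5.6]{Brz} says that
$-\otimes_BA:\M_B\to\M^\cC$ is an equivalence if $\cC$ is Galois and ${}_BA$ is
faithfully flat, and that the converse holds provided ${}_A\cC$ is flat. The
theorem was later extended from $A$ to more general comodules
\cite{EG,CDV,Wis,Gom}.

Without flatness the Galois condition is still necessary. What remains is to
decide whether $-\otimes_BA:\M_B\to\M_A$ is comonadic, that is, whether
$B\subseteq A$ is effective for descent. Beck's theorem restates this as the
preservation of one equaliser for each comodule \cite{Gom}. For commutative
rings there is an answer in terms of the extension itself, due to Olivier and
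to Joyal and Tierney: it must be pure (see \cite{Mes1,JT}). For noncommutative
rings, the best sufficient condition known to us besides faithful flatness is
that the map of character modules $A^+\to B^+$ splits as a map of
$(B,B)$-bimodules \cite{Mes2}, \cite[Section~2]{CDV}. This condition is also
necessary if $B$ is central in $A$ \cite{CDV}, or if $B$ is separable over a
commutative ground ring \cite{Mes3}. In \cite{Mes3} the general question is
recorded as not fully answered.

Here we answer it for all rings, and so remove the flatness hypothesis from the
structure theorem. The failure of flatness of ${}_BA$ is measured by a submodule
$D$ of the single comodule $A^+\otimes_BA$. We prove that $-\otimes_BA$ is an
equivalence if and only if $\cC$ is Galois, $B\subseteq A$ is left pure, and no
nonzero submodule of $D$ is stable under the coaction.

In Section~2 we define $D$ and a transfinite chain
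$D=D_0\supseteq D_1\supseteq\cdots$ which ends at its largest stable submodule.
Section~3 contains the structure theorem, proved for arbitrary Galois comodules,
and its equational form. The two sufficient conditions above give $D_0=0$ and
$D_1=0$ respectively. In Section~4 we obtain finite criteria when ${}_BA$ is
finitely presented, including a test by linear algebra for finite-dimensional
algebras. In Section~5 we attach a ring extension to every tree, and show that
the chain can first reach zero at any prescribed ordinal. In Section~6 we deduce
that effective descent is a complete coanalytic property of countable extensions
and is not preserved by elementary equivalence. In this sense the infinitary
form of the criterion is unavoidable.

Rings and modules are unital. We write $\M_A$ and $\M^\cC$ for the categories of
right $A$-modules and right $\cC$-comodules, and $\Hom_A$, ${}_A\Hom$ for right
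and left linear maps. Coactions are written
$\rho(m)=m_{(0)}\otimes_Am_{(1)}$. The character module of $V$ is
$V^+=\Hom_{\mathbb Z}(V,\mathbb Q/\mathbb Z)$. An extension $B\subseteq A$ is
{\em left pure} if $N\to N\otimes_BA$ is injective for all $N\in\M_B$. The letter
$k$ denotes a field.

\section{Galois comodules and the flatness defect}
Throughout Sections 2--4, $\cC$ is an $A$-coring, $B$ is a ring, and $\Sigma$ is
a $(B,A)$-bimodule with a left $B$-linear right $\cC$-coaction. We write
$$
F=-\otimes_B\Sigma:\M_B\to\M_A,\qquad K=-\otimes_B\Sigma:\M_B\to\M^\cC .
$$
Following \cite{EG,Wis,Gom}, we call $\Sigma$ {\em Galois} if the map
$$
\mathrm{can}_M:\Hom_A(\Sigma,M)\otimes_B\Sigma\to M\otimes_A\cC,\qquad
f\otimes x\mapsto f(x_{(0)})\otimes x_{(1)},
$$
is bijective for every $M\in\M_A$. We call $\Sigma$ {\em totally faithful} if
$F$ is a faithful functor (cf.\ \cite[Section~2]{CDV}).

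The main example is $\Sigma=A$, with $\rho(a)=ga$ for a grouplike $g$ and with
$B=A^{co\cC}=\{b\in A\mid bg=gb\}$. Then $\Sigma$ is Galois if and only if
$A\otimes_BA\to\cC$, $a\otimes a'\mapsto aga'$, is bijective, that is, $\cC$ is
a Galois coring in the sense of \cite{Brz}. It is totally faithful if and only if
$B\subseteq A$ is left pure.

When only a ring extension $B\subseteq A$ is given, we take $\Sigma=A$, the
canonical coring $\cC=A\otimes_BA$, and $g=1\otimes1$. Then $\Sigma$ is Galois and
the coaction on $N\otimes_BA$ is $n\otimes a\mapsto n\otimes1\otimes a$. The
extension is called {\em effective} if $K$ is an equivalence. For a left pure
extension, injectivity of $A/B\to(A/B)\otimes_BA$ gives $B=A^{co\cC}$. Thus all
the examples below yield Galois corings in the sense of \cite{Brz}.

We use the following form of Beck's theorem; see \cite[VI.7]{Mac} and
\cite[Theorem~1.7 of the arXiv version]{Gom}.

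\begin{theorem}\label{beck}
The functor $K$ is an equivalence if and only if $\Sigma$ is Galois, $F$ reflects
isomorphisms, and $F$ preserves the equaliser of every pair $f,f'$ for which
$Ff,Ff'$ have a split equaliser.
\end{theorem}

For an $A$-submodule $I$ of a right $\cC$-comodule $M$, put
$$
I'=\ker\bigl(M\xrightarrow{\ \rho\ }M\otimes_A\cC\longrightarrow
(M/I)\otimes_A\cC\bigr).
$$
Thus $m\in I'$ if and only if $\rho(m)$ lies in the image of $I\otimes_A\cC$. The
operation $I\mapsto I'$ preserves inclusions, and the counit shows that
$I'\subseteq I$. We call $I$ {\em stable} if $I'=I$. In that case $\rho$ induces
a coaction on $M/I$ for which the projection is colinear.

If $\Sigma$ is Galois and $I$ is an $A$-submodule of $FN$, then
\begin{equation}\label{kappa}
I'=\ker F\kappa,\qquad \kappa:N\to\Hom_A(\Sigma,FN/I),\quad
\kappa(n)(x)=n\otimes x+I,
\end{equation}
because the map defining $I'$ equals $\mathrm{can}_{FN/I}\circ F\kappa$.

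\begin{lemma}\label{stable}
Let $f:M\to\tilde M$ be a morphism in $\M^\cC$.

(1) If $I\subseteq M$ is stable, then so is $f(I)$.

(2) If ${}_A\cC$ is flat, or if $\im f$ is a direct summand of $\tilde M$ in
$\M_A$, then $\ker f$ is stable.
\end{lemma}
\begin{proof}
Both parts follow from $\rho\circ f=(f\otimes_A\cC)\circ\rho$. For (2), note that
either hypothesis makes $(M/\ker f)\otimes_A\cC\to\tilde M\otimes_A\cC$
injective.
\end{proof}

\begin{definition}
Let $Q$ be the right $B$-module $\Sigma^+$, and let $j:Q\to E$ be an embedding in
an injective right $B$-module. The {\em flatness defect} of $\Sigma$ is
$$
D=\ker\bigl(Fj:Q\otimes_B\Sigma\to E\otimes_B\Sigma\bigr).
$$
Define submodules of the comodule $Q\otimes_B\Sigma$, indexed by ordinals, by
$$
D_0=D,\qquad D_{\xi+1}=(D_\xi)',\qquad
D_\lambda=\bigcap_{\xi<\lambda}D_\xi\quad\text{for limit }\lambda .
$$
The eventual value of this chain is denoted by $D_\infty$. If $D_\infty=0$, the
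least $\xi$ with $D_\xi=0$ is called the {\em descent length}.
\end{definition}

Any two choices of $j$ factor through each other, so $D$ does not depend on the
choice. By induction, a stable submodule of $D$ lies in every $D_\xi$. Hence
$D_\infty$ is the largest stable submodule of $D$. The next lemma is a variant of
Lambek's flatness test \cite{Lam}.

\begin{lemma}\label{test}
Let $i:N\to X$ be a monomorphism in $\M_B$ and let $I$ be a nonzero $A$-submodule
of $\ker Fi$. Then $0\neq F\varphi(I)\subseteq D$ for some
$\varphi\in\Hom_B(N,Q)$. Consequently:

(1) $D=0$ if and only if ${}_B\Sigma$ is flat;

(2) if $D_\infty=0$, then $\ker Fi$ contains no nonzero stable submodule.
\end{lemma}
\begin{proof}
Choose $\chi\in(FN)^+$ with $\chi(I)\neq0$, and put
$\varphi(n)(x)=\chi(n\otimes x)$. Then $\chi$ is the composite of $F\varphi$ with
the evaluation $Q\otimes_B\Sigma\to\mathbb Q/\mathbb Z$, so $F\varphi(I)\neq0$.
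As $E$ is injective, $j\varphi$ factors through $i$. Hence
$F\varphi(I)\subseteq D$. This gives (1), and (2) follows by
Lemma~\ref{stable}(1).
\end{proof}

\section{The structure theorem}
No flatness or finiteness assumption is made in the following theorem, which is
our main result.

\begin{theorem}\label{main}
The following are equivalent:

(1) $-\otimes_B\Sigma:\M_B\to\M^\cC$ is an equivalence.

(2) $\Sigma$ is Galois and totally faithful, and $D_\infty=0$.

\noindent If $\Sigma$ is projective as a right $A$-module, they are also
equivalent to:

(3) $\Sigma$ is Galois and totally faithful, and has the following property. Let
$P_2\xrightarrow{\alpha}P_1\xrightarrow{\beta}P_0$ be maps of free right
$B$-modules with $\ker\beta\subseteq\im\alpha$. If there are $A$-linear maps
$u:FP_0\to FP_1$ and $v:FP_1\to FP_2$ such that
\begin{equation}\label{eqn}
F\beta=F\beta\circ u\circ F\beta+F\beta\circ F\alpha\circ v,
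\end{equation}
then $\ker F\beta\subseteq\im F\alpha$.
\end{theorem}

The proof starts by reducing Beck's condition to a statement about
monomorphisms. The idea of such a reduction is due to Mesablishvili
\cite[Section~2]{Mes4}; we prove the version we need.

\begin{lemma}\label{mono}
Suppose that $\Sigma$ is Galois and totally faithful, and that
\begin{itemize}
\item[$(*)$] $Fi$ is injective for every monomorphism $i:N\to X$ in $\M_B$ such
that $\im Fi$ is a direct summand of $FX$ in $\M_A$.
\end{itemize}
Then $K$ is an equivalence.
\end{lemma}
\begin{proof}
Being faithful, $F$ reflects monomorphisms and epimorphisms, hence isomorphisms.
Let $f,f':X\to Y$ be such that $Ff,Ff'$ have a split equaliser $e$. Thus, after
interchanging $f$ and $f'$ if necessary, there are $A$-linear maps $t,p$ with
$t\circ Ff=\id$ and $t\circ Ff'=ep$. For $h=f-f'$ we get
$$
Fh\circ t\circ Fh=Fh\circ(\id-ep)=Fh .
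$$
So the kernel and the image of $Fh$ are direct summands.

The map $F(\im h)\to FY$ has image $\im Fh$, and is therefore injective by $(*)$.
By right exactness of $F$, the map $F(\ker h)\to FX$ then has image $\ker Fh$. It
is injective by a second use of $(*)$. Thus $F$ preserves the kernel of $h$, and
Theorem~\ref{beck} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) $\Rightarrow$ (2). The comodule $\Sigma$ is Galois by Theorem~\ref{beck}, and
$F$ is faithful because $K$ is. Since $D_\infty$ is stable, $KQ/D_\infty$ is a
quotient comodule of $KQ$. As $K$ is full and essentially surjective, there is a
map $f:Q\to N$ in $\M_B$ such that $Ff$ is surjective with kernel $D_\infty$.
Faithfulness shows that $f$ is surjective. Let $\iota:\ker f\to Q$ be the
inclusion. By right exactness, $D_\infty=\im F\iota$. Now $D_\infty\subseteq D$
says that $F(j\iota)=0$. Hence $j\iota=0$, so $\iota=0$ and $D_\infty=0$.

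(2) $\Rightarrow$ (1). If $i$ is as in $(*)$, then $\ker Fi$ is stable by
Lemma~\ref{stable}(2), and so vanishes by Lemma~\ref{test}(2). Apply
Lemma~\ref{mono}.

(2) $\Rightarrow$ (3). Put $N=P_1/\im\alpha$ and $X=P_0/\im\beta\alpha$, and let
$p:P_1\to N$ be the projection. The map $i:N\to X$ induced by $\beta$ is
injective, since $\ker\beta\subseteq\im\alpha$. Let $I=Fp(\ker F\beta)$, a
submodule of $\ker Fi$. By \eqref{eqn}, the endomorphism
$$
z=\id-u\circ F\beta-F\alpha\circ v
$$
of $FP_1$ takes values in $\ker F\beta$. If $y\in\ker F\beta$, then
$(F\beta\otimes_A\cC)\rho(y)=0$. Since also $Fp\circ F\alpha=0$, we obtain
$$
\rho(Fp(y))=(Fp\otimes_A\cC)\rho(y)=\bigl((Fp\circ z)\otimes_A\cC\bigr)\rho(y).
$$
The last element lies in the image of $I\otimes_A\cC$. Thus $I$ is stable, and
$I=0$ by Lemma~\ref{test}(2). This means that
$\ker F\beta\subseteq\ker Fp=\im F\alpha$.

(3) $\Rightarrow$ (1), for $\Sigma_A$ projective. We verify $(*)$. Let
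$i:N\to X$ be a monomorphism and $r:FX\to\im Fi$ an $A$-linear retraction. Choose
free modules $P_0,P_1,P_2$ and maps as follows. Let $p_0:P_0\to X$ be surjective,
and let $\beta:P_1\to P_0$ have image $p_0^{-1}(iN)$. Then $p_0\beta=ip_1$ for a
surjection $p_1:P_1\to N$. Let $\alpha:P_2\to P_1$ have image $\ker p_1$. We have
$\ker\beta\subseteq\im\alpha$ and $\im\beta\alpha=\ker p_0$.

The $A$-module $FP_0$ is projective and $F(p_0\beta)$ has image $\im Fi$. So there
is a map $u$ with $F(p_0\beta)\circ u=r\circ Fp_0$. It follows that
$F\beta-F\beta\circ u\circ F\beta$ takes values in
$\ker Fp_0=\im F(\beta\alpha)$. As $FP_1$ is projective, there is a map $v$
satisfying \eqref{eqn}. By (3), $\ker F\beta\subseteq\im F\alpha$.

Now let $y\in FP_1$ and $Fi(Fp_1(y))=0$. Then
$F\beta(y)\in\ker Fp_0=\im F(\beta\alpha)$, so
$y\in\im F\alpha+\ker F\beta=\im F\alpha$ and $Fp_1(y)=0$. As $Fp_1$ is
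surjective, $Fi$ is injective.
\end{proof}

Taking $\Sigma=A$, we obtain the form of \cite[Theorem~5.6]{Brz} which is valid
for every coring with a grouplike.

\begin{corollary}\label{coring}
Let $\cC$ be an $A$-coring with a grouplike and let $B=A^{co\cC}$. Then
$-\otimes_BA:\M_B\to\M^\cC$ is an equivalence if and only if $\cC$ is Galois,
$B\subseteq A$ is left pure, and $D\subseteq A^+\otimes_BA$ contains no nonzero
stable submodule.

The last condition may be replaced by the following one. Whenever column-finite
matrices $\alpha,\beta$ over $B$ and $u,v$ over $A$ satisfy
$$
\beta=\beta u\beta+\beta\alpha v,
$$
the inclusion $\ker\beta\subseteq\im\alpha$ for finitely supported columns over
$B$ implies the same inclusion over $A$.
\end{corollary}

If the displayed equation is omitted, the matrix condition becomes the usual
equational criterion for flatness. We next locate the earlier results within
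Theorem~\ref{main}.

\begin{proposition}\label{known}
Let $\Sigma$ be Galois.

(1) If ${}_A\cC$ is flat, then $D_\infty=D$.

(2) Suppose that $\Sigma_A$ is finitely generated projective, and put
$S=\End_A(\Sigma)$. If $S^+\to B^+$ has a $(B,B)$-bimodule section, then $\Sigma$
is totally faithful and $D_1=0$.
\end{proposition}
\begin{proof}
Part (1) is a case of Lemma~\ref{stable}(2). For (2), let $\sigma$ be the section.
For $N\in\M_B$ identify $\Hom_A(\Sigma,FN)$ with $N\otimes_BS$, and define
$$
r_N:N\otimes_BS\to N^{++},\qquad
r_N(n\otimes s)(\chi)=\sigma\bigl(b\mapsto\chi(nb)\bigr)(s).
$$
As $\sigma$ is a bimodule map, $r_N$ is well defined and right $B$-linear. It is
natural in $N$, and $n\mapsto r_N(n\otimes1)$ is the canonical pure embedding
$N\to N^{++}$. In particular the unit $N\to\Hom_A(\Sigma,FN)$ is injective, so $F$
is faithful.

Since $j^{++}$ is injective, $r_Q$ vanishes on
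$\ker(j\otimes_BS)=\Hom_A(\Sigma,D)$. Hence $Q\to Q^{++}$ factors through the map
$\kappa:Q\to\Hom_A(\Sigma,FQ/D)$ of \eqref{kappa}. So $\kappa$ is a pure
monomorphism, and $D_1=\ker F\kappa=0$.
\end{proof}

A flat module is totally faithful exactly when it is faithfully flat. Thus
Theorem~\ref{main}, with Lemma~\ref{test}(1) and Proposition~\ref{known}(1), gives
\cite[Theorem~5.6]{Brz} and the faithfully flat descent theorem of \cite{EG}. With
Proposition~\ref{known}(2), it gives the sufficient condition of
\cite{Mes2,CDV}. Even over the dual numbers these results do not cover all
effective extensions.

\begin{example}\label{dual}
Let $B=k[x]/(x^2)$ be a subalgebra of a $k$-algebra $A$. Then $B\subseteq A$ is
effective if and only if ${}_BA$ is flat or $x\notin xAx$.
\end{example}
\begin{proof}
As $B$ is self-injective, it is a direct summand of $A$ on either side. Put
$Z=\{a\in A\mid xa=0\}$. Write ${}_BA=P\oplus V$ with $P$ free and $xV=0$. Then
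${}_BA$ is flat if and only if $Z=xA$. If the extension is effective and $x=xux$,
then Theorem~\ref{main}(3), with $\alpha=\beta=x$ and $v=0$, gives $Z=xA$. If
${}_BA$ is flat, then $D=0$ and the extension is effective.

Suppose finally that $x\notin xAx$. Then $1\notin Z+Ax$, so there is a $k$-linear
map $\tau:A\to k=B/xB$ with $\tau(1)=1$ and $\tau(Z+Ax)=0$. It is a
$(B,B)$-bimodule map, because $xA\subseteq Z$. We have $D\subseteq Q\otimes_BV$
and $\tau(V)=0$. Hence
$$
Q\otimes\tau\otimes A:Q\otimes_BA\otimes_BA\to Q\otimes_B(A/xA)
$$
kills the image of $D\otimes_BA$. Its composite with $\rho$ is the projection
$Q\otimes_BA\to Q\otimes_B(A/xA)$, which is injective on $Q\otimes_BV$. So
$D_1=0$.
\end{proof}

For instance, let $x$ be the matrix unit $e_{12}$. If $A$ is the algebra of upper
triangular $2\times2$ matrices, then $xAx=0$, so the extension is effective. It is
not left flat, since $e_{11}\in Z\setminus xA$. Nor does $A^+\to B^+$ split as a
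bimodule map. Indeed, a section would give a bimodule map $r_B:A\to B^{++}$
extending the canonical embedding of $B$. On $B^{++}$ the two actions of $x$
agree, so $xe_{11}=0=e_{22}x$ would force $x\,r_B(1)=0$, which is false.

If instead $A=M_3(k)$, then $x\in xAx$ and $Z\neq xA$. This extension splits on
both sides but is not effective, as one can also see from
\cite[Theorem~5.6]{Brz}. So the condition $D_\infty=0$ cannot be dropped, even
for extensions which are pure on both sides.

\section{Finite criteria}
In this section $\Sigma$ is Galois and finitely presented as a left $B$-module.
Let $R={}_B\End(\Sigma)$, with composition as product. It is a left $A$-module by
$(a\cdot f)(x)=f(xa)$, and every ideal of $R$ is an $A$-submodule. (Ideals are
two-sided.) For an ideal $J$, let
$$
\mathrm{ev}_J:\Sigma\otimes_AJ\to\Sigma,\qquad x\otimes f\mapsto f(x),
$$
and put
$$
J^\sharp=\{\mathrm{ev}_J\circ s\mid s\in{}_B\Hom(\Sigma,\Sigma\otimes_AJ)\}.
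$$
Taking $s(x)=x\otimes f$ shows that $J\subseteq J^\sharp$. For ideals $J,L$ and
$f\in R$ we have
\begin{equation}\label{sharp}
fJ\subseteq L\ \Longrightarrow\ fJ^\sharp\subseteq L^\sharp,
\end{equation}
since $f\circ\mathrm{ev}_J=\mathrm{ev}_L\circ(\Sigma\otimes_A(f\circ-))$. It
follows that $J^\sharp$ is an ideal and that $\sharp$ preserves inclusions. Since
${}_B\Sigma$ is finitely presented, $\sharp$ also preserves directed unions.

Let $J_0$ be the ideal of endomorphisms which factor through a projective left
$B$-module, and put $J_{n+1}=J_n^\sharp$.

\begin{theorem}\label{finite}
Let $\Sigma$ be Galois, totally faithful, and finitely presented over $B$. The
following are equivalent:

(1) $-\otimes_B\Sigma:\M_B\to\M^\cC$ is an equivalence.

(2) $J_n=R$ for some integer $n\geq0$.

(3) No prime ideal $\fp\supseteq J_0$ of $R$ satisfies $\fp^\sharp=\fp$.

\noindent The descent length is then the least $n$ in (2). If $R/J_0$ is
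semiprimary, with Jacobson radical $\fr/J_0$, these conditions are also
equivalent to:

(4) $\mathrm{ev}_\fr:\Sigma\otimes_A\fr\to\Sigma$ is a split epimorphism of left
$B$-modules.

\noindent In that case the descent length is at most the nilpotency index of
$\fr/J_0$.
\end{theorem}

We first translate the chain $D_\xi$ into $R$. Since ${}_B\Sigma$ is finitely
presented, there is an isomorphism, natural in the left $B$-module $W$,
\begin{equation}\label{duality}
W^+\otimes_B\Sigma\cong{}_B\Hom(\Sigma,W)^+,\qquad
\chi\otimes x\mapsto\bigl(f\mapsto\chi(f(x))\bigr).
\end{equation}
For $W=\Sigma$ it identifies $FQ$ with $R^+$ as a right $A$-module. Write
$J^\perp\subseteq R^+$ for the annihilator of $J$.

\begin{lemma}\label{perp}
We have $D=J_0^\perp$, and $(J^\perp)'=(J^\sharp)^\perp$ for every ideal $J$.
\end{lemma}
\begin{proof}
By \eqref{duality}, if $h:W\to\Sigma$ is left $B$-linear, then $\ker F(h^+)$ is the
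annihilator of the set of endomorphisms which factor through $h$. If $h$ is a
surjection from a free module, then $h^+$ embeds $Q$ in an injective module. This
gives $D=J_0^\perp$.

For $I=J^\perp$ we have $FQ/I=J^+$ and
$\Hom_A(\Sigma,J^+)=(\Sigma\otimes_AJ)^+$. Under these identifications the map
$\kappa$ of \eqref{kappa} is $\mathrm{ev}_J^+$. Taking $h=\mathrm{ev}_J$ gives the
second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
(1) $\Leftrightarrow$ (2). Put $J_\omega=\bigcup_nJ_n$, so that
$J_\omega^\sharp=J_\omega$. By Lemma~\ref{perp}, $D_n=J_n^\perp$, and
$D_\omega=J_\omega^\perp$ is stable. Hence $D_\infty=0$ if and only if
$\id\in J_\omega$. Now apply Theorem~\ref{main}. The formula for the length also
follows.

(2) $\Rightarrow$ (3). Such a prime would contain every $J_n$.

(3) $\Rightarrow$ (2). Suppose that $J_\omega\neq R$. By Zorn's lemma there is an
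ideal $\fp$ maximal among the proper ideals which contain $J_0$ and are fixed by
$\sharp$. Let $\mathfrak a\not\subseteq\fp$ be an ideal and put
$L=\{f\in R\mid\mathfrak af\subseteq\fp\}$. This is a proper ideal containing
$\fp$. By \eqref{sharp}, $\mathfrak aL^\sharp\subseteq\fp^\sharp=\fp$, so
$L^\sharp=L$. Hence $L=\fp$. This shows that $\fp$ is prime, contrary to (3).

(3) $\Rightarrow$ (4). Condition (4) says that $\id\in\fr^\sharp$. If it fails,
choose a maximal ideal $\fm\supseteq\fr^\sharp$. As $R/\fr$ is semisimple, there
is $e\in R$ with $e\equiv1\pmod\fm$ and $e\fm\subseteq\fr$. By \eqref{sharp},
$e\fm^\sharp\subseteq\fr^\sharp\subseteq\fm$. So $\fm^\sharp=\fm$, contrary
to (3).

(4) $\Rightarrow$ (2). Since $\id\in\fr^\sharp$, \eqref{sharp} shows that
$f\fr\subseteq J_i$ implies $f\in J_{i+1}$. If $\fr^n\subseteq J_0$, induction
gives $\fr^{n-i}\subseteq J_i$ for $0\leq i\leq n$, where $\fr^0=R$. Thus $J_n=R$.
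\end{proof}

\begin{corollary}\label{fd}
Let $B\subseteq A$ be finite-dimensional $k$-algebras, and let
$\fr\subseteq{}_B\End(A)$ be as in Theorem~\ref{finite}. The extension is
effective if and only if $B$ is a direct summand of ${}_BA$ and there is a left
$B$-linear map $\mu:A\otimes_BA\to A$ such that
$$
\mu(1\otimes a)=a\quad\text{and}\quad\mu(-\otimes a)\in\fr
\qquad\text{for all }a\in A .
$$
\end{corollary}
\begin{proof}
A pure monomorphism with finitely presented cokernel splits. Sections $s$ of
$\mathrm{ev}_\fr:\fr\to A$, $f\mapsto f(1)$, correspond to the maps $\mu$ by
$s(a)=\mu(-\otimes a)$.
\end{proof}

Once $\fr$ is known, both conditions in Corollary~\ref{fd} are finite systems of
linear equations over $k$.

\section{Extensions of arbitrary descent length}
Let $\Omega$ be a set and $\Seq$ the set of nonempty finite sequences in $\Omega$.
Write $t\leq s$ if $t$ is an initial segment of $s$. Let $s^-$ be the sequence,
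possibly empty, obtained by deleting the last term of $s$. We call $s$ a
{\em child} of $s^-$. A {\em tree} is a subset $T\subseteq\Seq$ closed under
nonempty initial segments. Its derived trees are
$$
T_0=T,\qquad T_{\xi+1}=\{t\in T_\xi\mid t\text{ has a child in }T_\xi\},\qquad
T_\lambda=\bigcap_{\xi<\lambda}T_\xi .
$$
They are eventually empty if and only if $T$ has no infinite branch.

Let $B=k\langle c_s\mid s\in\Seq\rangle$ be the free algebra. Define words
$b_\emptyset=1$ and $b_s=c_sb_{s^-}$. For a tree $T$, put
$$
A_T=k\langle c_s\ (s\in\Seq),\ u_s\ (s\in T)\rangle\big/
\bigl(b_su_sb_{s^-}-b_s\mid s\in T\bigr).
$$
In terms of $z_s=1-u_sb_{s^-}$, the relations read $b_sz_s=0$.

\begin{theorem}\label{tree}
The algebra $B$ embeds in $A_T$ as a direct summand of left $B$-modules. The
extension $B\subseteq A_T$ is effective if and only if $T$ has no infinite
branch. Its descent length is then the least $\xi$ such that $T_\xi=\emptyset$.
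In particular, every ordinal is the descent length of an effective extension.
\end{theorem}

The proof rests on two lemmas. Write $A=A_T$ and $L_s=B/Bb_s$. The words in the
letters $c_r$ which do not end in $b_s$ form a basis of $L_s$.

\begin{lemma}\label{decomp}
There is a decomposition of left $B$-modules
$$
A=P\oplus\bigoplus_{s\in T}V_s ,
$$
where $P$ is free on a basis containing $1$, and $V_s$ is a direct sum of
submodules of the form $Bz_sa\cong L_s$ with $a\in A$, one of which is $Bz_s$.
\end{lemma}
\begin{proof}
Apply the diamond lemma \cite{Ber} to the length-reducing rules
$b_su_sb_{s^-}\to b_s$. Each left-hand side contains exactly one letter $u$, and
this letter determines the rule. So there are no inclusion ambiguities, and an
overlap is a nonempty suffix of some $b_{s^-}$ which is a prefix of some $b_r$.
Such a suffix is $b_p$ with $p\leq s^-$, and comparing first letters gives $p=r$.
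The ambiguous words are therefore
$$
b_su_sb_{s^-}u_rb_{r^-},\qquad r\leq s^- .
$$
The two reductions give $b_su_rb_{r^-}$ and $b_su_sb_{s^-}$. Both reduce to $b_s$,
since $b_s$ ends in $b_r$. Hence the {\em normal} words, those containing no
left-hand side, form a basis of $A$.

Let $W$ be the set of normal words which are empty or begin with a letter $u$.
Say that $w\in W$ has {\em type} $s$ if $w=u_sb_{s^-}\bar w$ for a word $\bar w$.
Every normal word is uniquely $mw$, with $m$ a word in the letters $c$ and
$w\in W$. Conversely, such a product $mw$ is normal unless $w$ has a type $s$ and
$m$ ends in $b_s$.

Put $e_w=w$ if $w$ has no type, and $e_w=w-\bar w=-z_s\bar w$ if $w$ has type $s$.
If $mw$ is normal, then $me_w-mw$ is a combination of shorter normal words. So
these elements $me_w$ also form a basis of $A$. Since $b_se_w=0$ for $w$ of type
$s$, we get $A=\bigoplus_{w\in W}Be_w$, with $Be_w\cong B$ if $w$ has no type and
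$Be_w\cong L_s$ if $w$ has type $s$. Group the summands by type. The words $w=1$
and $w=u_sb_{s^-}$ give the summands $B$ and $Bz_s$.
\end{proof}

\begin{lemma}\label{module}
For $t\in T$, the $B$-action on $L_t$ extends to an $A$-action such that
$z_sL_t=0$ for every $s\in T$ which is not a proper extension of $t$.
\end{lemma}
\begin{proof}
For each $s\in T$, choose a $k$-linear operator $u_s$ on $L_t$ such that
$b_{s^-}u_sb_{s^-}=b_{s^-}$ on $L_t$. Multiplying by $c_s$ gives the defining
relations, so we obtain an $A$-action. It satisfies $b_{s^-}z_sL_t=0$. It remains
to show that $b_p$ acts injectively on $L_t$ unless $t\leq p$.

Let $m$ be a word in the letters $c$ which does not end in $b_t$, and suppose that
$b_pm$ does. Then $p\neq\emptyset$ and $m$ is a proper suffix of $b_t$, so the last
letter of $b_p$ lies within this occurrence of $b_t$. That letter is indexed by a
sequence of length one, and in $b_t$ only the last letter is so indexed. Hence
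$m=1$ and $t\leq p$. So if $t\not\leq p$, then $b_p$ sends distinct basis words of
$L_t$ to distinct basis words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
The first assertion is contained in Lemma~\ref{decomp}. We prove by induction
that
\begin{equation}\label{chain}
D_\xi=\bigoplus_{s\in T_\xi}Q\otimes_BV_s .
\end{equation}
Since $B$ is a domain, the injective module $E$ is divisible, so
$E\otimes_BL_s=E/Eb_s=0$. Also $j\otimes_BP$ is injective. This proves
\eqref{chain} for $\xi=0$. Limit steps are immediate.

Assume \eqref{chain} for $\xi$. Let $t\in T_{\xi+1}$, and choose a child
$s\in T_\xi$ of $t$. From $1=z_s+u_sb_t$ and $b_tz_t=0$ we get, for $q\in Q$,
\begin{equation}\label{step}
\rho(q\otimes z_t)=q\otimes1\otimes z_t=q\otimes z_s\otimes z_t .
\end{equation}
As $q\otimes z_s\in D_\xi$, this shows that $q\otimes z_t\in D_{\xi+1}$. Since
$D_{\xi+1}$ is a right $A$-module, it contains $Q\otimes_BV_t$.

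Now let $t\in T_\xi\setminus T_{\xi+1}$. As $T_\xi$ is a tree, it contains no
proper extension of $t$. Give $L_t$ the $A$-action of Lemma~\ref{module}, so that
$z_sL_t=0$ for all $s\in T_\xi$. Let $\pi:A\to L_t$ be the projection onto any one
of the summands of $V_t$, and define
$$
\theta:Q\otimes_BA\otimes_BA\to Q\otimes_BL_t,\qquad
q\otimes a\otimes a'\mapsto q\otimes a\cdot\pi(a').
$$
The module $D_\xi$ is spanned by elements $q\otimes z_sa$ with $s\in T_\xi$, so
$\theta$ kills the image of $D_\xi\otimes_BA$. Since
$\theta\circ\rho=Q\otimes_B\pi$, the map $Q\otimes_B\pi$ kills $D_{\xi+1}$. Thus
every element of $D_{\xi+1}\subseteq D_\xi$ has zero component in
$Q\otimes_BV_t$. This proves \eqref{chain} for $\xi+1$.

Each $Q\otimes_BV_s$ is nonzero, since $q(z_s)\neq0$ for some $q\in Q=A^+$. So
$D_\xi=0$ if and only if $T_\xi=\emptyset$, and Theorem~\ref{main} gives the
assertions on effectiveness and length.

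Finally, let $\gamma$ be an ordinal and let $T$ consist of the nonempty strictly
decreasing sequences of ordinals less than $\gamma$. Then $T_\xi$ consists of
those whose last term is at least $\xi$, so the descent length is $\gamma$.
\end{proof}

By Lemma~\ref{decomp}, ${}_BA_T$ is a direct sum of finitely presented modules. So
the finiteness of the descent length in Theorem~\ref{finite} does not extend to
such sums.

\section{Comments on optimality}
Purity and flatness can be expressed through finite systems of linear equations.
We now show that effective descent admits no description of this kind.

Regard a countably infinite extension $B\subseteq A$ as a structure on the set
$\mathbb N$, in the language of rings with a predicate for $B$. These structures
form a standard Borel space $\mathcal R$. A subset of such a space is
{\em analytic} if it is a projection of a Borel set, and {\em coanalytic} if its
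complement is analytic. A coanalytic set is {\em complete} if every coanalytic set
is its preimage under a Borel map; such a set is not analytic. We use the
classical fact that the trees on $\mathbb N$ with no infinite branch form a
complete coanalytic set \cite[Sections~27 and~32]{Kec}.

\begin{theorem}\label{complete}
The effective extensions form a complete coanalytic subset of $\mathcal R$. In
particular this set is not Borel.
\end{theorem}
\begin{proof}
Left purity says that every finite system $\beta y=b$ over $B$ which is solvable
in $A$ is solvable in $B$. This is a Borel condition.

Suppose that the equational condition in Theorem~\ref{main}(3) fails for
$\alpha,\beta,u,v$, and take $y\in\ker F\beta\setminus\im F\alpha$. Since $B$ is
countable, a closing-off in countably many steps gives submodules
$\tilde P_i\subseteq P_i$, spanned by countable subsets of fixed bases, such that
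$y\in F\tilde P_1$, the four maps restrict, and
$\ker\beta\cap\tilde P_1\subseteq\alpha(\tilde P_2)$. The condition still fails
for the restrictions. So an extension is not effective if and only if it is not
left pure, or there exist four countable matrices violating the condition. The
requirements on these matrices involve only quantifiers over countable sets, and
are therefore Borel. Hence the non-effective extensions form an analytic set.

For completeness, take $k=\mathbb F_2$ and $\Omega=\mathbb N$ in Section~5. Fix an
enumeration of the free algebra on all the letters $c_s,u_s$ with $s\in\Seq$. For a
tree $T$, list in this order the elements which are combinations of normal words
of $A_T$. This makes $B\subseteq A_T$ a point of $\mathcal R$. Each entry of its
addition and multiplication tables, and each value of the predicate, is determined
by finitely many conditions $s\in T$ or $s\notin T$. So the point depends
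continuously on $T$. By Theorem~\ref{tree}, it is effective exactly when $T$ has no
infinite branch.
\end{proof}

Thus, already for countable rings, effectiveness cannot be characterised by
first-order conditions, even if countable conjunctions and disjunctions are
allowed. Nor can it be characterised by the existence of countably many auxiliary
maps between countable sets subject to such conditions, since that would define an
analytic set. In particular, finite matrices do not suffice in
Corollary~\ref{coring}. Even the full first-order theory of an extension does not
determine whether it is effective.

\begin{proposition}
There is an effective extension with an ultrapower which is not effective.
\end{proposition}
\begin{proof}
Let $T$ be the tree of strictly decreasing sequences of natural numbers, so that
$B\subseteq A_T$ is effective. For $i\geq1$ choose $s^i\in T$ of length $i$, and
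write $s^i|n$ for its initial segment of length $n\leq i$. Let $B^*\subseteq A^*$
be the ultrapower by a nonprincipal ultrafilter on the indices $i$. For $n\geq1$,
let $b_n,u_n,z_n$ be the classes of the sequences $(b_{s^i|n})_{i\geq n}$,
$(u_{s^i|n})_{i\geq n}$, $(z_{s^i|n})_{i\geq n}$. Then
$$
0\neq b_n\in B^*,\qquad z_n\neq0,\qquad b_nz_n=0,\qquad z_{n+1}=1-u_{n+1}b_n .
$$
Form $Q$, $E$ and $D$ for $B^*\subseteq A^*$. Let $I$ be the $A^*$-submodule of
$Q\otimes_{B^*}A^*$ generated by all $q\otimes z_n$. It is nonzero, since
$z_1\neq0$. As $B^*$ is a domain, $E=Eb_n$, so $I\subseteq D$. As in \eqref{step},
$\rho(q\otimes z_n)=q\otimes z_{n+1}\otimes z_n$, so $I$ is stable. By
Theorem~\ref{main}, $B^*\subseteq A^*$ is not effective.
\end{proof}

\end{document}
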